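\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem*{maintheorem}{Main theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ex}{ex}
\newcommand{\A}{\mathbf A}
\newcommand{\K}{\mathbf K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gsc}{G_{\mathrm{sc}}}

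\title{Rings with divisors and scattered groups\\
(how many elements define a divisor?)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a ring with divisors (a PvMD), every divisor is the greatest lower bound of
finitely many principal divisors. We prove that two suffice when the divisor
group is scattered, whatever its dimension. Conversely, every lattice-ordered
abelian group that is not scattered contains the divisor group of a ring for
which there is no bound at all. In particular Heitmann's bound cannot be
expressed through the dimension of the divisor group, and PvMDs do not form an
elementary class.
\end{abstract}

\section*{Introduction}

A \emph{divisor theory} for a domain $\A$ with fraction field $\K$ is a
homomorphism $\dv$ from $\K^*$ to a lattice-ordered group $\Div\A$, such that
$\dv x\ge0$ exactly when $x\in\A$, and such that each element of $\Div\A$ is the
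meet of finitely many principal divisors. The basic theorem of Coquand and
Lombardi \cite[Theorem 1.5]{CL} says that a divisor theory exists if and only if
each nonempty finite list of nonzero elements has a \emph{divisorial inverse}.
This is a second finite list whose products with the first have a strong gcd,
that is, a gcd preserved by multiplication. The divisor theory is then unique,
and $\A$ is called a \emph{ring with divisors}.

That theorem bounds neither the number of principal divisors nor the length of
the inverse. Write $\mu(\alpha)$ for the least number of principal divisors with
meet $\alpha$. The shortest inverse of a list with divisor $\alpha$ has length
$\mu(-\alpha)$, so both questions concern $\mu$.

For Krull rings one has $\mu\le2$, and one of the two elements can be
prescribed. This is the one and a half theorem, proved constructively in
\cite[Theorem 4.8]{CL}. Approximation arguments also give $\mu\le2$ under
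hypotheses of finite character \cite{Gri,GH}. For Pr\"ufer domains of dimension
$d$, Heitmann \cite{He76} proved $\mu\le d+1$, and Sch\"ulting \cite{Sch} (for
$d=2$) and Swan \cite{Sw} showed that this is optimal. All these results, and the
trivial case of gcd domains, agree with the inequality
\[
\mu\le 1+\dim\Div\A .
\]
We show that this inequality is false in general, and we find the property of
the divisor group that does govern $\mu$.

Call a lattice-ordered abelian group \emph{scattered} if no positive element can
be split indefinitely, along a full binary tree, into pairs of smaller
orthogonal nonzero elements (Definition~\ref{def:sc} and Lemma~\ref{lem:sc}).

\begin{maintheorem}
Let $G$ be a lattice-ordered abelian group.
\begin{enumerate}
\item Suppose that $G$ is scattered, and let $\A$ be a ring with divisors such
that $\Div\A$ embeds in $G$. Then every divisor is the meet of two principal
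divisors, and every list has a divisorial inverse of length two. If moreover
$\Div\A$ has dimension $\le1$, the one and a half theorem holds in $\A$.
\item Suppose that $G$ is not scattered. Then there is a countable ring with
divisors $\A$ such that $\Div\A$ embeds in $G$ and contains, for each $N\ge3$, a
divisor $\beta_N$ with
\[
\mu(\beta_N)=N,\qquad \mu(-\beta_N)=2 .
\]
\end{enumerate}
\end{maintheorem}

Thus the scattered groups form the largest class, closed under lattice-ordered
subgroups, for which the basic theorem admits any uniform bound, and on that
class the bound is two.

Section~\ref{sec:groups} treats scattered groups. Its tools are a form of
Euclid's algorithm and a descent principle.

Section~\ref{sec:upper} proves item~1. One consequence is that a Pr\"ufer domain
with countably many maximal ideals has the two generator property, in any
dimension. We also extend Heitmann's bound, in terms of the Krull dimension of
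the \emph{ring}, to all rings with divisors (Theorem~\ref{th:dim}).

Section~\ref{sec:lower} proves item~2. It follows that $\mu$ can be unbounded
when $\Div\A$ has dimension one, and that an ultrapower of a ring with divisors
need not be one.

Several ideas come from elsewhere. The proof of Theorem~\ref{th:dim} adapts the
constructive proof of Kronecker's theorem \cite{He84,Co,LQ}. Adjoining
indeterminates of prescribed divisor is in the spirit of Claborn's
constructions \cite{Cla}. Forcing every candidate system of generators to
acquire a common zero is suggested by Quentel's example \cite{Que}. Conditions
of the same nature as scatteredness occur in the study of the breadth of
lattices; for value groups of Pr\"ufer domains see \cite{Gre}.

We keep the vocabulary of \cite{CL}. In the usual terminology, rings with
divisors are the Pr\"ufer $v$-multiplication domains (PvMDs), and divisors are
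the $t$-invertible fractional $t$-ideals. The number $\mu(\alpha)$ is the least
size of a finite set whose $v$-closure is the ideal $\alpha$. We work in
classical mathematics, except where the contrary is indicated.

\section{Scattered lattice-ordered groups}\label{sec:groups}

\begin{center}
\fbox{\parbox{.9\linewidth}{Throughout, $G$ is a lattice-ordered abelian group,
or \emph{$\ell$-group}. Embeddings preserve the lattice operations. We write
$\xi\perp\eta$ for $|\xi|\wedge|\eta|=0$, and $\cC(\xi)$ for the solid subgroup
generated by $\xi$.}}
\end{center}

A \emph{point} $y$ of $G$ is a solid subgroup with nonzero totally ordered
quotient. We denote by $\xi(y)$ the class of $\xi$ in this quotient, and by
$\supp\xi$ the set of points where $\xi(y)\ne0$. An $\ell$-group embeds in the
product of its totally ordered quotients \cite{BKW}, so inequalities can be
checked point by point.

\subsection*{Definition and first properties}

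\begin{definition}\label{def:sc}
A subset $E$ of $G^+$ is \emph{inductive} if it contains $0$, and if it contains
$\xi$ whenever each orthogonal pair in $[0,\xi]$ has a member in $E$. An element
of $G^+$ is \emph{scattered} if it lies in every inductive subset. The group $G$
is \emph{scattered} if all elements of $G^+$ are.

A \emph{tree} is a family $(\rho_\nu)$ in $G^+$, indexed by the finite binary
words, such that $\rho_{\nu0},\rho_{\nu1}\le\rho_\nu$ and
$\rho_{\nu0}\perp\rho_{\nu1}$. The $\rho_\nu$ are its \emph{nodes}, and
$\rho_\emptyset$ is its \emph{root}.
\end{definition}

\begin{lemma}\label{lem:sc}\leavevmode
\begin{enumerate}
\item If $\sigma$ is scattered, every tree has a node orthogonal to $\sigma$.
\item An element of $G^+$ is not scattered if and only if it is the root of a
tree without zero nodes. In particular, an $\ell$-subgroup of a scattered group
is scattered.
\item The elements $\xi$ with $|\xi|$ scattered form a solid subgroup $\Gsc$.
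\item Let $\rho\in G^+$ be non-scattered. Then $[0,\rho]$ contains an infinite
sequence of pairwise orthogonal non-scattered elements. It also contains a
non-scattered element orthogonal to any given element of $\Gsc$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1.} We check that the set $E$ of those $\sigma\ge0$ having this property
is inductive. Suppose that each orthogonal pair in $[0,\sigma]$ has a member in
$E$, and let $(\rho_\nu)$ be a tree. Then, say, $\sigma\wedge\rho_0\in E$. This
element is orthogonal to some node $\rho_{0\nu}$, so
$\sigma\wedge\rho_{0\nu}=\sigma\wedge\rho_0\wedge\rho_{0\nu}=0$.

\emph{2.} The scattered elements form an inductive set. Hence a non-scattered
element dominates two orthogonal non-scattered elements, and we can iterate.
Conversely, a node orthogonal to the root is zero, so item~1 applies.

\emph{3.} By item~2, an element of $G^+$ below a scattered element is scattered.
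Let $\sigma,\sigma'$ be scattered and take a tree with root $\sigma+\sigma'$.
Some node is orthogonal to $\sigma$, and one of its descendants is orthogonal to
$\sigma'$. That descendant is zero.

\emph{4.} Take a tree with root $\rho$ and without zero nodes. By item~2 none of
its nodes is scattered. Use the nodes $\rho_1,\rho_{01},\rho_{001},\dots$ for
the first assertion, and item~1 for the second.
\end{proof}

\noindent\textbf{Examples.}
1) If no interval $[0,\xi]$ contains infinitely many pairwise orthogonal nonzero
elements, $G$ is scattered. This covers the divisor groups of Krull rings and of
PvMDs of finite $t$-character.

2) Let $a$ be a nonzero element of a ring with divisors. If $a$ lies in fewer
than $2^{\aleph_0}$ maximal $t$-ideals, then $\dv a$ is scattered. Indeed, take
a tree with root $\dv a$ and without zero nodes. Along each branch the nodes
define an increasing chain of proper $t$-ideals containing $a$, which lies in a
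maximal $t$-ideal. Distinct branches give distinct maximal $t$-ideals, by
orthogonality.

3) The group $C(2^{\mathbb N},\ZZ)$ of continuous integer-valued functions on
the Cantor set is not scattered: the characteristic functions of the cylinders
form a tree.

\subsection*{Euclid's algorithm and descent}

\begin{lemma}\label{lem:euclid}
Let $\xi,\eta\in G^+$, with $\xi\wedge\eta$ scattered. There are an integer
$n\ge1$ and elements $\pi,\pi'\in G^+$ such that
\[
\pi\perp\pi',\qquad \xi+\eta\le\pi+\pi',\qquad \pi\le n\xi,\qquad \pi'\le n\eta .
\]
\end{lemma}

\begin{proof}
Start from the pair $(\xi,\eta)$, and give each pair $(p,q)$ the two successors
$((p-q)^+,q)$ and $(p,(q-p)^+)$. At each step the entries do not increase, and
the old sum is at most twice the new one. Since $(p-q)^+\perp(q-p)^+$, the
elements $p\wedge q$ form a tree with root $\xi\wedge\eta$. By
Lemma~\ref{lem:sc}(1), some pair $(p,q)$, at depth $k$ say, has $p\wedge q=0$.
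Take $n=2^k$, $\pi=np$ and $\pi'=nq$.
\end{proof}

\begin{lemma}[Descent]\label{lem:descent}
Let $Z\subseteq G^+$ contain a scattered element. Suppose that for each
scattered $\zeta\in Z$ there are $\zeta_1,\dots,\zeta_m\in Z\cap\cC(\zeta)$ with
$\bigwedge_i\zeta_i=0$. Then $0\in Z$.
\end{lemma}

\begin{proof}
Replacing $Z$ by $Z\cap\Gsc$, we may assume that all its elements are scattered.
Let $E$ be the set of $\eta\in G^+$ such that, for every $\xi\in G^+$,
\[
Z\cap\cC(\xi+\eta)\ne\emptyset\quad\Longrightarrow\quad Z\cap\cC(\xi)\ne\emptyset .
\]
This set contains $0$, is closed under addition, and is closed downwards in
$G^+$. We show that it is inductive.

Suppose that each orthogonal pair in $[0,\eta]$ has a member in $E$. Let
$\eta_1,\eta_2\in[0,\eta]$, with $\theta=\eta_1\wedge\eta_2\in E$. One of the
orthogonal elements $\eta_1-\theta$ and $\eta_2-\theta$ is in $E$, hence so is
one of $\eta_1,\eta_2$. By induction, a finite family in $[0,\eta]$ whose meet
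is in $E$ has a member in $E$.

Now let $\zeta\in Z\cap\cC(\xi+\eta)$, and take the $\zeta_i$ given by the
hypothesis. The elements $\eta_i=\zeta_i\wedge\eta$ have meet $0$, so some
$\eta_i$ is in $E$. An inequality $\zeta_i\le n(\xi+\eta)$ implies
$\zeta_i\le n(\xi+\eta_i)$. Thus $Z$ meets $\cC(\xi+\eta_i)$, and therefore
meets $\cC(\xi)$. This proves that $\eta\in E$.

Consequently $Z\subseteq E$. Taking $\eta\in Z$ and $\xi=0$ gives $0\in Z$.
\end{proof}

\section{Upper bounds in a ring with divisors}\label{sec:upper}

In this section $\A$ is a ring with divisors. We put $\dv0=+\infty$ and
$\dv(a_1,\dots,a_n)=\bigwedge_i\dv a_i$. We use the inequality
$\dv(a+b)\ge\dv(a,b)$ and its consequence, that the divisor of a finitely
generated fractional ideal is well defined and additive on products
\cite[Proposition 1.8]{CL}.

Once a divisor $\alpha$ is fixed, we write $\ex(f)=\dv f-\alpha$ for the
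\emph{excess} of an element $f\in\K$ with $\dv f\ge\alpha$.

\subsection*{The two element theorem}

\begin{theorem}\label{th:two}
Let $\alpha\in\Div\A$. If there are $a,b\in\K^*$ such that $\dv(a,b)-\alpha$ is
$\ge0$ and scattered, then $\mu(\alpha)\le2$. In particular, if $\Div\A$ is
scattered, every divisor is the meet of two principal divisors.
\end{theorem}

\begin{proof}
Let $Z$ be the set of the elements $\ex(a)\wedge\ex(b)$, where $a,b\in\K$ have
divisors $\ge\alpha$ and are not both zero. Each element of $Z$ comes from two
nonzero elements, since a zero entry can be replaced by the other entry. We must
show that $0\in Z$, and we use Lemma~\ref{lem:descent}.

Take such a pair, with $\xi=\ex(a)$, $\eta=\ex(b)$ and $\zeta=\xi\wedge\eta$
scattered. Let $n,\pi,\pi'$ be given by Lemma~\ref{lem:euclid}, and write
\[
\alpha+\pi=\dv(c_1,\dots,c_m),\qquad \alpha+\pi'=\dv(c'_1,\dots,c'_l).
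\]
The pairs $(a,b+c_i)$ and $(a+c'_j,b)$ give the following elements of $Z$:
\[
\zeta_i=\xi\wedge\ex(b+c_i),\qquad \zeta'_j=\ex(a+c'_j)\wedge\eta .
\]
It suffices to prove that
\[
\zeta_i\le n\zeta,\qquad \zeta'_j\le n\zeta,\qquad
\zeta\wedge\bigwedge_i\zeta_i\wedge\bigwedge_j\zeta'_j=0 .
\]
We check this at a point. One of $\pi,\pi'$ vanishes there, and by symmetry we
may assume that $\pi$ does. At this point $\xi+\eta\le\pi'\le n\eta$, and we
have three conclusions.
\begin{itemize}
\item Since $\xi\le n\eta$, we get $\zeta_i\le\xi\le n\zeta$.
\item Since $\ex(c'_j)\ge\pi'\ge\eta$, we get
$\ex(a+c'_j)\wedge\eta=\ex(a)\wedge\eta$, that is, $\zeta'_j=\zeta$.
\item Since $\ex(c_i)\ge\eta\wedge\ex(b+c_i)\ge\zeta\wedge\zeta_i$ and
$\bigwedge_i\ex(c_i)=\pi=0$, we get $\zeta\wedge\bigwedge_i\zeta_i=0$.\qedhere
\end{itemize}
\end{proof}

Apply the theorem to the opposite of the divisor of a list, and clear
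denominators. This shows that every list has a divisorial inverse of length two
when $\Div\A$ is scattered.

\begin{corollary}
In a Pr\"ufer domain, let $\fa$ be a finitely generated ideal. If $\fa$ contains
a nonzero element that lies in fewer than $2^{\aleph_0}$ maximal ideals, then
$\fa$ is generated by two elements.
\end{corollary}

\begin{proof}
Let $a$ be that element. By Example~2, $\dv a$ is scattered, hence so is
$\dv a-\dv\fa$. Apply Theorem~\ref{th:two} with $b=a$. In a Pr\"ufer domain a
finitely generated ideal is determined by its divisor.
\end{proof}

\subsection*{The one and a half theorem}

An $\ell$-group has \emph{dimension $\le1$} if, for all $\xi,\eta\ge0$, one can
write $\xi=\pi+\xi_1$ with $\pi\ge0$, $\pi\perp\eta$ and $0\le\xi_1\le n\eta$
for some $n\ge1$ \cite[Lemma 2.2, Definition 2.3]{CL}. The divisor group of a
Krull ring is scattered and of dimension $\le1$.

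\begin{theorem}\label{th:half}
Suppose that $\Div\A$ is scattered and of dimension $\le1$. For each divisor
$\alpha$ and each $a\in\K^*$ with $\dv a\ge\alpha$, there is $b\in\K^*$ such
that $\alpha=\dv(a,b)$.
\end{theorem}

\begin{proof}
Put $\xi=\ex(a)$, and let $Z$ be the set of the $\xi\wedge\ex(b)$ with
$\dv b\ge\alpha$. As before we may assume $b\ne0$. Put $\eta=\ex(b)$ and
$\zeta=\xi\wedge\eta$, and decompose $\xi=\pi+\xi_1$ as above. Write
$\alpha+\pi=\dv(c_1,\dots,c_m)$, and let $\zeta_i=\xi\wedge\ex(b+c_i)\in Z$.

At a point where $\pi=0$ we have $\xi\le n\eta$. The preceding proof then gives
$\zeta_i\le n\zeta$ and $\zeta\wedge\bigwedge_i\zeta_i=0$. At any other point
$\eta=\xi_1=0$, so $\ex(c_i)\ge\pi=\xi$ and $\zeta_i=\zeta=0$. We conclude by
Lemma~\ref{lem:descent}.
\end{proof}

This completes the proof of item~1 of the main theorem.

\medskip\noindent\emph{Remarks.}
1) The dimension hypothesis cannot be omitted from Theorem~\ref{th:half}. Let
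$D$ be a Dedekind domain with fraction field $L$ and a non-principal ideal
$\fa$. The Pr\"ufer domain $\A=D+XL[[X]]$ has a scattered divisor group, and $X$
is not part of a generating pair of $\fa\A$. On the difference between the two
properties, see \cite{HL}.

2) When $\Div\A$ is scattered in the inductive sense of
Definition~\ref{def:sc}, the two proofs are constructive. They need only item~1
of Lemma~\ref{lem:sc}, and the arguments at a point are instances of the
principle of covering by quotients \cite[Section 2]{CL}.

\subsection*{Rings of finite Krull dimension}

We use the lemma behind Kronecker's theorem \cite{Co}, \cite[Section XIV-1]{LQ}.
If a ring $R$ has Krull dimension $<d$ and $u_1,\dots,u_d,s\in R$, there are
$\lambda_1,\dots,\lambda_d\in R$ such that
$s\in\sqrt{\langle u_1+\lambda_1s,\dots,u_d+\lambda_ds\rangle}$.

\begin{theorem}\label{th:dim}
Suppose that $\A$ has Krull dimension $\le d$, with $d\ge1$. For each divisor
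$\alpha$ and each $a\in\K^*$ with $\dv a\ge\alpha$, there are
$b_1,\dots,b_d\in\K$ such that $\alpha=\dv(a,b_1,\dots,b_d)$.
\end{theorem}

\begin{proof}
Choose fractional ideals $\fa=\langle a_1,\dots,a_m\rangle$ and
$\fc=\langle c_1,\dots,c_l\rangle$ with divisors $\alpha$ and $-\alpha$. Then
$\fa\fc\subseteq\A$ and $\dv(\fa\fc)=0$. Also $a\fc$ is a nonzero ideal of $\A$,
so $\A/a\fc$ has dimension $<d$. For $b=(b_1,\dots,b_d)\in\fa^d$, let $J(b)$ be
the radical of the ideal $\langle a,b_1,\dots,b_d\rangle\fc$ of $\A$.

Given $b$ and $s=a_ic_j$, apply the lemma in $\A/a\fc$ to
$b_1c_j,\dots,b_dc_j$ and $s^2$. Put $b'_k=b_k+\lambda_ksa_i$. Then
$b'_kc_j=b_kc_j+\lambda_ks^2$, so $s\in J(b')$. Moreover
$b_k\fc\subseteq b'_k\fc+s\A$, so $J(b)\subseteq J(b')$.

After treating all pairs $(i,j)$ in turn, we have $\fa\fc\subseteq J(b)$. Thus
$\langle a,b_1,\dots,b_d\rangle\fc$ contains a power of $\fa\fc$, and its
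divisor is zero.
\end{proof}

The bound $d+1$ is attained, for each $d$, by Swan's Pr\"ufer domains \cite{Sw}.

\section{Rings with divisors admitting no bound}\label{sec:lower}

\begin{center}
\fbox{In this section $G$ is a fixed $\ell$-group that is not scattered.}
\end{center}

Let $P$ be the set of points at which all elements of $\Gsc$ vanish. These are
the points of $G/\Gsc$. Hence an element of $G$ is in $\Gsc$ if and only if it
vanishes on $P$.

We construct a $G$-valued valuation on a field of rational functions in
countably many variables, by finite approximations. Each step adjoins variables
that generate a given divisor and fixes the values of some polynomials. We keep
control of $\mu$ because $n$ polynomials in more than $n$ variables that vanish
at the origin have another common zero.

\subsection*{Monomial valuations and arcs}

A \emph{$G$-valuation} on a domain $S$ is a map $w:S\setminus\{0\}\to G$ such
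that $w(ff')=w(f)+w(f')$, and $w(f+f')\ge w(f)\wedge w(f')$ when $f+f'\ne0$.
These conditions can be checked point by point. Such a map extends to the
fraction field. For $\delta\in G$ it also extends to $S[X]$, by Gauss's formula
$w(\sum_jf_jX^j)=\bigwedge_{f_j\ne0}(w(f_j)+j\delta)$.

For a domain $B$ and $r\ge0$, put
\[
B\{t\}=B[[t_1,\dots,t_r]][1/(t_1\cdots t_r)]\ \subseteq\
B((t))=B((t_r))\cdots((t_1)).
\]
Order $\ZZ^r$ lexicographically, so that the last basis vector is its least
positive element. A nonzero series in $B((t))$ has a least exponent. The series
is invertible exactly when the corresponding \emph{leading coefficient} is a
unit of $B$.

For $\eps\in(G^+)^r$, define $v_\eps$ on $B\{t\}\setminus\{0\}$ by
\[
v_\eps\Bigl(\sum_ea_et^e\Bigr)=\bigwedge_{a_e\ne0}e\cdot\eps .
\]
By Dickson's lemma this is the meet of finitely many of its terms. It is a
$G$-valuation. Indeed, at a point $y$, order the exponents by
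$(e\cdot\eps)(y)$ and break ties lexicographically. Each nonzero series then has
a least term, and least terms multiply.

\begin{lemma}\label{lem:arc}
Let $B$ be a domain of finite type over $\QQ$, and $\fp$ a nonzero prime ideal.
There are a domain $B'$ of finite type over $\QQ$ and an injective homomorphism
\[
\psi:B\to B'[[u]],\qquad \psi(a)=\sum_{j\ge0}\psi_j(a)u^j,
\]
with $\ker\psi_0=\fp$. If $B_\fp$ is a discrete valuation ring, the $u$-adic
order of $\psi(a)$ is the normalized valuation of $a$ in $B_\fp$.
\end{lemma}

\begin{proof}
On the normalized blow-up of $\fp$, the inverse image of $V(\fp)$ has pure
codimension one, and one of its components dominates $V(\fp)$. Take an affine
neighbourhood $\Spec C$ of the generic point of this component. After shrinking,
the component is defined by an element $u\in C$, and $B'=C/uC$ is a smooth
domain over $\QQ$. Thus $B\subseteq C$ is birational and $uC\cap B=\fp$.

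By formal smoothness, the $u$-adic completion of $C$ is isomorphic to
$B'[[u]]$. The ring $C$ embeds in this completion by Krull's intersection
theorem, and this gives $\psi$. If $B_\fp$ is a discrete valuation ring, it
equals $C_{uC}$, which dominates it and has the same fraction field.
\end{proof}

\subsection*{Finite approximations}

\begin{definition}\label{def:state}
A \emph{state} consists of the following data.
\begin{itemize}
\item A polynomial ring $S$ in finitely many variables over $\QQ$, and a nonzero
$g\in S$. We put $R=S[1/g]$.
\item A countable $\ell$-subgroup $H$ of $G$, and a $G$-valuation $w$ on $S$
with values in $H$.
\item A finite set of \emph{charts}. A chart $x$ has a domain $B_x$ of finite
type over $\QQ$, an integer $r=r_x\ge0$, \emph{weights} $\eps_x\in(H^+)^r$, a
non-scattered element $\rho_x\in G^+$, and an injective homomorphism
$\varphi_x:S\to B_x\{t_1,\dots,t_r\}$.
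\end{itemize}
We put $v_x=v_{\eps_x}\circ\varphi_x$ and require four conditions.
\begin{enumerate}
\item[(S1)] The $\rho_x$ are pairwise orthogonal, and $w=v_x$ at each point of
$\supp\rho_x$.
\item[(S2)] For $y\in P\cap\supp\rho_x$, the map $e\mapsto(e\cdot\eps_x)(y)$ is
strictly increasing on $\ZZ^r$. For each $\xi\in H$ there is $\xi_x\in\ZZ^r$
such that $\xi=\xi_x\cdot\eps_x$ on $P\cap\supp\rho_x$.
\item[(S3)] The leading coefficient of $\varphi_x(g)$ is a unit of $B_x$.
\item[(S4)] One distinguished chart, the \emph{base chart}, has $r=0$ and
$B_x=R$, with $\varphi_x$ the inclusion.
\end{enumerate}
\end{definition}

The set $P\cap\supp\rho_x$ is not empty. Hence $\xi_x$ is unique, the map
$\xi\mapsto\xi_x$ is a homomorphism of $\ell$-groups, and $w(f)_x$ is the least
exponent of $\varphi_x(f)$. By (S3), $\varphi_x$ extends uniquely to an
injective homomorphism $R\to B_x((t))$.

We may always replace $\rho_x$ by a smaller non-scattered element of $G^+$,
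without changing the $\xi_x$. Given finitely many $\xi\in H$, we can arrange in
this way that
\begin{equation}\label{eq:exact}
\xi=\xi_x\cdot\eps_x\quad\text{on the whole of }\supp\rho_x .
\end{equation}
Indeed $\rho_x\wedge\sum_\xi|\xi-\xi_x\cdot\eps_x|$ vanishes on $P$, so it is
scattered, and Lemma~\ref{lem:sc}(4) applies.

\begin{definition}
Given a state and $\alpha\in H$, let $L(\alpha)$ be the set of those $f\in R$
such that, for every chart $x$, the series $\varphi_x(f)$ has no term of
exponent $<\alpha_x$. For $f\in L(\alpha)$, let $c_x(f)\in B_x$ be the
coefficient of $t^{\alpha_x}$ in $\varphi_x(f)$.

We say that $\alpha$ is \emph{$n$-rigid} if, for all $f_1,\dots,f_n\in
L(\alpha)$, there are a chart $x$ and a prime ideal of $B_x$ containing
$c_x(f_1),\dots,c_x(f_n)$.
\end{definition}

\subsection*{The extension step}

\begin{proposition}\label{prop:step}
Let $\Sigma=(S,g,H,w,\dots)$ be a state. Let $\delta\in H$,
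$h\in S\setminus\{0\}$ and $N\ge2$. There is a state
$\Sigma'=(S',g',H',w',\dots)$, where $S'$ is a polynomial ring over $S$ and
$H\subseteq H'$, with the following properties.
\begin{enumerate}
\item The product $gh$ divides $g'$, and $w'(f)=w(f)$ for every factor $f$ of
$g$.
\item There are factors $s_1,\dots,s_N$ of $g'$ such that
$\delta=\bigwedge_jw'(s_j)$.
\item If $\alpha\in H$ is $n$-rigid in $\Sigma$ and $n<N$, then $\alpha$ is
$n$-rigid in $\Sigma'$.
\item There is a factor $z$ of $g'$ such that $\beta=-(0\wedge w'(z))$ is
$n$-rigid in $\Sigma'$ for every $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: adjoining the variables.}
Arrange that \eqref{eq:exact} holds in every chart, for $\xi=\delta$ and for
$\xi=w(g)$. Choose two orthogonal non-scattered elements below the element
$\rho_x$ of the base chart. Let one of them replace that element, and call the
other $\beta$. Then $w$ and $\delta$ vanish on $\supp\beta$, and $H$ vanishes on
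$P\cap\supp\beta$.

Put $S'=S[z,s_1,\dots,s_N]$, and let $H_1$ be the $\ell$-group generated by $H$
and $\beta$. Extend $w$ by Gauss's formula, with $w(z)=-\beta$ and
$w(s_j)=\delta$. In each chart, replace $B_x$ by the polynomial ring
$B_x[z,\bar s_1,\dots,\bar s_N]$ and put
\[
\varphi_x(z)=z,\qquad \varphi_x(s_j)=\bar s_j\,t^{\delta_x}.
\]
In the base chart we identify $\bar s_j$ with $s_j$. Add one new chart $*$, with
\[
r_*=1,\qquad \eps_*=\rho_*=\beta,\qquad B_*=R[\bar s_1,\dots,\bar s_N].
\]
The map $\varphi_*$ is the inclusion on $S$, and sends $z$ to $1/t_1$ and $s_j$
to $\bar s_j$.

This gives a state $\Sigma_1$, with the same $g$. Condition (S1) follows from
Gauss's formula and \eqref{eq:exact}. For (S2), note that the elements which
agree on $P\cap\supp\rho_x$ with some $e\cdot\eps_x$ form an $\ell$-subgroup. It
is therefore enough to test $H$ and $\beta$. Conditions (S3) and (S4) are clear.
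Equation \eqref{eq:exact} holds for $\delta$ and $w(g)$ in the chart $*$ as
well, both sides being zero.

For each chart $x$ of $\Sigma_1$, let $U_x\subseteq\Spec B_x$ be the open set of
the primes that do not contain all the $\bar s_j$. Write $L_1$ for the sets $L$
of $\Sigma_1$. Suppose that $\alpha$ and $n$ are as in item~3, or that
$\alpha=\beta$ and $n$ is arbitrary. We claim:
\begin{equation}\label{eq:strong}
\text{for all }f_1,\dots,f_n\in L_1(\alpha),\text{ some prime in some }U_x
\text{ contains all the }c_x(f_i).
\end{equation}

If $\alpha=\beta$, then $\beta_*=1$, whereas $\varphi_*$ maps $S'[1/g]$ into
$B_*[1/t_1]$. So $L_1(\beta)=\{0\}$ and the claim is trivial.

In the other case, let $f_i^0\in R$ be the constant term of $f_i$ as a
polynomial in $z,s_1,\dots,s_N$. For $x\ne*$, the series $\varphi_x(f_i^0)$ is
obtained from $\varphi_x(f_i)$ by setting $z=\bar s_1=\dots=\bar s_N=0$ in the
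coefficients. Thus $f_i^0\in L(\alpha)$. By rigidity there are a chart
$x\ne *$ and a prime $\fq$ of its former coefficient ring containing all the
$c_x(f_i^0)$. Setting $z=0$ and passing to the residue field $k(\fq)$, we turn
the $c_x(f_i)$ into $n$ elements of $k(\fq)[\bar s_1,\dots,\bar s_N]$ without
constant term. By Krull's height theorem they lie in a prime of height
$\le n<N$. This prime does not contain all the $\bar s_j$, and its inverse image
in $B_x$ proves \eqref{eq:strong}.

\medskip\noindent\emph{Step 2: subdividing the charts.}
Put $g'=ghzs_1\cdots s_N$. We replace each chart $x$ of $\Sigma_1$ by finitely
many \emph{children}. Choose an infinite sequence of pairwise orthogonal
non-scattered elements of $[0,\rho_x]$. Each child $x'$ uses a new term $\tau$
of this sequence, and is attached to a prime $\fp\in U_x$. Write
$\eps_x=(\eps_1,\dots,\eps_r)$. When $\fp\ne0$, take $\psi:B_x\to B'[[u]]$ from
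Lemma~\ref{lem:arc}, and let
\[
\Phi:S'\longrightarrow B'\{t_1,\dots,t_r,u\}
\]
be obtained by applying $\psi$ to the coefficients of $\varphi_x$. There are
three cases.
\begin{enumerate}
\item[(a)] $\fp=0$. The child has the same coefficient ring, homomorphism and
weights as $x$, and $\rho_{x'}=\tau$. We take for $\psi_0$ the identity.
\item[(b)] $\fp\ne0$, and either $r=0$ or $(m\tau-\eps_r)^+$ is scattered for
all $m\ge1$. The child has coefficient ring $B'$ and homomorphism $\Phi$, with
$t_{r+1}=u$. Its weights are $(\eps_1,\dots,\eps_r,\tau)$, and
$\rho_{x'}=\tau$. We put $\kappa=\tau$.
\item[(c)] $\fp\ne0$, $r\ge1$, and $(m\tau-\eps_r)^+$ is not scattered for some
$m\ge 1$. The child has coefficient ring $B'[\bar u]$, where $\bar u$ is a new
indeterminate. Its homomorphism is $\Phi$ followed by the substitution
$u=\bar u\,t_r$. Its weights are those of $x$, and
$\rho_{x'}=(m\tau-\eps_r)^+$. We put $\kappa=m\tau\wedge\eps_r$.
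\end{enumerate}
In all three cases, we obtain $B_{x'}$ by inverting in the coefficient ring the
leading coefficient of the image of $g'$. The homomorphism $\varphi_{x'}$ is
injective. In case (c) this is because the powers of $\bar u$ prevent any
cancellation.

The map $\psi_0:B_x\to B_{x'}$ has kernel $\fp$. By Chevalley's theorem, the
image of $\Spec B_{x'}$ in $\Spec B_x$ contains a nonempty open subset of
$V(\fp)$. We first create a child for $\fp=0$. Next we consider the part of
$U_x$ not yet covered by these images. We create a child for the generic point
of each irreducible component of its closure, and repeat. These generic points
lie in $U_x$, and the dimension of the closure drops each time. So the process
stops, and the images of the children cover $U_x$.

The child of type (a) of the base chart has ring $S'[1/g']$. It is the new base
chart. Since $N\ge2$, every height one prime lies in the open set $U_x$ of the
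old base chart. Hence that chart has a child of type (b) attached to
$\langle q\rangle$ for each irreducible factor $q$ of $g'$ not dividing $g$.

\medskip\noindent\emph{Step 3: the new valuation.}
Let $H'$ be the $\ell$-group generated by $H_1$ and all the elements $\kappa$.
For a child $x'$ of $x$ of type (b) or (c), consider on $S'$ the $G$-valuation
\[
\tilde v_{x'}=v_{(\eps_1,\dots,\eps_r,\kappa)}\circ\Phi .
\]
As $\psi$ is injective, $\tilde v_{x'}$ and $v_x$ agree at all points where
$\kappa$ vanishes. Also $\supp\kappa\subseteq\supp\tau\subseteq\supp\rho_x$, and
$w=v_x$ on $\supp\rho_x$. Define
\[
w'=w+\sum_{x'}(\tilde v_{x'}-v_x),
\]
where the sum is over all children of types (b) and (c), and $x$ is the parent
of $x'$. The sets $\supp\tau$ are pairwise disjoint. So $w'=\tilde v_{x'}$ on
the set $\supp\tau$ belonging to such a child, and $w'=w$ at all other points.
Therefore $w'$ is a $G$-valuation with values in $H'$.

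We check that we have a state $\Sigma'$. Conditions (S3) and (S4) hold by
construction. Condition (S1) is immediate in cases (a) and (b). In case (c) it
follows from the equality $\kappa=\eps_r$ on $\supp\rho_{x'}$.

The first part of (S2) is inherited from $x$ in cases (a) and (c). In case (b)
we have $\tau>0$ on $P\cap\supp\tau$, and if $r\ge1$ we also have
$m\tau\le\eps_r$ there for all $m$. This gives the lexicographic order on
$\ZZ^{r+1}$. For the second part of (S2) it suffices to test the generators of
$H'$. On $\supp\rho_{x'}$, each element $\kappa$ is either zero or equal to a
weight of $x'$. For $\xi\in H_1$ we have $\xi_{x'}=\xi_x$ in cases (a) and (c),
and $\xi_{x'}=(\xi_x,0)$ in case (b).

\medskip\noindent\emph{Step 4: the values.}
Since $\kappa\ge0$, we have $w'\ge w$ on $S'$. On the other hand, if the
coefficient of $t^e$ in $\varphi_x(f)$ is not in $\fp$, then
\begin{equation}\label{eq:upper}
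\tilde v_{x'}(f)\le e\cdot\eps_x .
\end{equation}
Apply this to the leading term of $\varphi_x(g)$. With \eqref{eq:exact} we
obtain $w'(g)=w(g)$. As $w'\ge w$ on every factor of $g$, item~1 follows.

Each prime $\fp$ that we used omits some $\bar s_j$. So \eqref{eq:upper} and
\eqref{eq:exact} give $\bigwedge_jw'(s_j)=\delta$, which is item~2.

Finally, \eqref{eq:upper} for the chart $*$ gives $w'(z)=-\beta$ on
$\supp\beta$. Elsewhere $w'(z)\ge w(z)=0$. Hence $0\wedge w'(z)=-\beta$.

\medskip\noindent\emph{Step 5: rigidity.}
Let $\alpha$ and $n$ be as in \eqref{eq:strong}, and let
$f_1,\dots,f_n\in S'[1/g']$ belong to the set $L(\alpha)$ of $\Sigma'$.

Let $q$ be an irreducible factor of $g'$ not dividing $g$, and let $x'$ be the
child of the old base chart attached to $\langle q\rangle$. We have
$\alpha_{x'}=0$. By Lemma~\ref{lem:arc}, the least exponent of
$\varphi_{x'}(f)$ is the order of $f$ along $q$. So the $f_i$ have no pole along
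$q$, and therefore $f_i\in S'[1/g]$. The children of type (a) now show that
$f_i\in L_1(\alpha)$.

By \eqref{eq:strong}, a prime $\fq$ in some $U_x$ contains all the $c_x(f_i)$.
By Step~2, there are a child $x'$ of $x$ and a prime $\fq'$ of $B_{x'}$ with
$\psi_0^{-1}(\fq')=\fq$. The operations that produce $\varphi_{x'}$ from
$\varphi_x$ define a ring homomorphism on all of $B_x((t))$. They thus also
compute $\varphi_{x'}(f_i)$ from $\varphi_x(f_i)$. Since $\varphi_x(f_i)$ has no
term below $t^{\alpha_x}$, we find in each of the three cases that
\[
c_{x'}(f_i)=\psi_0(c_x(f_i))\in\fq' .
\]
This proves items~3 and~4.
\end{proof}

\subsection*{Passing to the limit}

\begin{theorem}\label{th:lower}
There is a countable ring with divisors $\A$ such that $\Div\A$ is isomorphic to
an $\ell$-subgroup of $G$ and contains, for each $N\ge3$, a divisor $\beta_N$
with $\mu(\beta_N)=N$ and $\mu(-\beta_N)=2$.
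\end{theorem}

\begin{proof}
Start from the state with $S=\QQ$, $g=1$, $H=0$ and a single chart, whose
element $\rho_x$ is any non-scattered element of $G^+$. For $N=2,3,\dots$ in
turn, apply Proposition~\ref{prop:step} twice with this value of $N$.

When $N\ge3$, let $\beta_N$ be the element $\beta$ produced by the second
application for $N-1$, and take $\delta=\beta_N$ in the first application for
$N$. Use the second applications to enumerate the remaining tasks. All the rings
and groups involved are countable. We can therefore arrange that every element
of $H_\infty=\bigcup H$ is used as $\delta$, and that every nonzero element of
$S_\infty=\bigcup S$ is used as $h$.

Each nonzero $f\in S_\infty$ divides $g$ from some stage on, and its value no
longer changes after that stage. The limit values define a $G$-valuation $w$ on
the fraction field $\K$ of $S_\infty$, with values in $H_\infty$. By item~2 of
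the proposition, every element of $H_\infty$ is the meet of finitely many values
of $w$.

Put $\A=\{0\}\cup\{f\in\K^*: w(f)\ge0\}$. For $f\in\K^*$, the element
$0\vee(-w(f))$ is dominated by some value $w(s)$, and then $s,sf\in\A$. So $\K$
is the fraction field of $\A$, and $w:\K^*\to H_\infty$ is a divisor theory. By
\cite[Theorem 1.5]{CL}, $\A$ is a ring with divisors and
$\Div\A\simeq H_\infty$.

By construction $\mu(\beta_N)\le N$, and $-\beta_N=w(1)\wedge w(z)$ for some
$z$. The element $\beta_N$ is $(N-1)$-rigid when it is created. It remains so,
because all later applications use at least $N$ variables $s_j$.

Suppose that $\beta_N=\bigwedge_{i=1}^{N-1}w(f_i)$ with $f_i\in\K^*$. Choose a
later state in which the numerators and denominators of the $f_i$ divide $g$.
The $f_i$ are then units of $R$. In each chart $x$, the series $\varphi_x(f_i)$
has least exponent $w(f_i)_x$ and an invertible leading coefficient. Moreover
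$\min_iw(f_i)_x=(\beta_N)_x$. Hence the $f_i$ lie in $L(\beta_N)$, and in every
chart one of the $c_x(f_i)$ is a unit. This contradicts rigidity.

So $\mu(\beta_N)=N$. In particular $-\beta_N$ is not principal, and
$\mu(-\beta_N)=2$.
\end{proof}

The main theorem is now proved.

\subsection*{Consequences}

\begin{corollary}\label{cor:dimone}
There is a countable ring with divisors whose divisor group has dimension one
and on which $\mu$ is unbounded.
\end{corollary}

\begin{proof}
Take $G=C(2^{\mathbb N},\ZZ)$. For $\xi,\eta\in G^+$ and $n$ large, we have
$\xi\wedge n\eta=\xi\wedge(n+1)\eta$. By \cite[Lemma 2.2]{CL}, every
$\ell$-subgroup of $G$ therefore has dimension $\le1$.
\end{proof}

\begin{corollary}\label{cor:equiv}
Let $G$ now be an arbitrary $\ell$-group, and let $\mathcal D$ be the class of
rings with divisors whose divisor group embeds in $G$. The following are
equivalent.
\begin{enumerate}
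\item The group $G$ is scattered.
\item We have $\mu\le2$ on every ring of $\mathcal D$.
\item On each ring of $\mathcal D$ the function $\mu$ is bounded.
\item In each ring of $\mathcal D$, the pairs of nonzero elements have
divisorial inverses of bounded length.
\item Every ultrapower of a ring of $\mathcal D$ is a ring with divisors.
\end{enumerate}
In particular, rings with divisors do not form an elementary class.
\end{corollary}

\begin{proof}
Theorem~\ref{th:two} gives $1\Rightarrow2$, and $2\Rightarrow3\Rightarrow4$ are
clear.

For fixed $m$, the existence of a divisorial inverse of length $m$ for a pair
$(a,b)$ is a first-order property. Indeed, $c$ is a strong gcd of a list $(p_i)$
when it divides the $p_i$ and, for all nonzero $x,y$, if $x$ divides all the
$yp_i$ then $x$ divides $yc$. Thus $4\Rightarrow5$ follows from \L o\'s's
theorem, since it suffices to test pairs \cite[Lemma 1.6]{CL}.

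Suppose finally that $G$ is not scattered, and take $\A$ from
Theorem~\ref{th:lower}. Clearing denominators, we find nonzero $a_N,b_N\in\A$
such that $\dv(a_N,b_N)+\beta_N$ is principal. Every divisorial inverse of this
pair has length $\ge N$. In a non-principal ultrapower indexed by the integers
$N\ge3$, the pair $((a_N),(b_N))$ has no divisorial inverse. So
$5\Rightarrow1$.
\end{proof}

\noindent\emph{Remark.}
In Theorem~\ref{th:lower} one cannot ask for $\Div\A\simeq G$. Suppose for
instance that $\Div\A\simeq C(2^{\mathbb N},\ZZ)$. Evaluation at the points of
the Cantor set exhibits $\A$ as the intersection of a quasi-compact family of
rank one valuation rings, whose maximal ideals have a common nonzero element. By
Olberding's theorem \cite{Ol}, such an intersection is a B\'ezout domain. This
is why the dichotomy is stated for subgroups.

\section*{Conclusion}

The finite lists in the basic theorem of \cite{CL} can be given length two when
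the divisor group is scattered, and length $d+1$ when the ring has Krull
dimension $d$. Scatteredness is the weakest hypothesis on the divisor group,
among those inherited by $\ell$-subgroups, that yields any bound. The criterion
of the basic theorem cannot be replaced by a set of first-order axioms in the
language of rings.

We leave one question open. The ring of Corollary~\ref{cor:dimone} has infinite
Krull dimension, by Theorem~\ref{th:dim}, whereas Swan's examples have divisor
groups of growing dimension. We do not know the best bound for $\mu$ when the
Krull dimension of $\A$ and the dimension of $\Div\A$ are both finite and
prescribed, the second being smaller than the first.

\end{document}
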